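\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\diam}{{\rm diam}}
\newcommand{\per}{{\rm per}}
\newcommand{\esc}{{\rm esc}}
\newcommand{\area}{{\rm area}}
\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof of the Dumitrescu--T\'oth Bounds\\
on the Total Perimeter of Homothets in a Convex Container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ and $D$ be planar convex bodies bounded by finitely many algebraic
arcs. Dumitrescu and T\'oth proved that the largest total perimeter of $n$
homothets of $C$, packed in $D$ and touching its boundary, is $\Theta(\log n)$,
except when $D$ is a polygon parallel to $C$. We give a short proof. The $i$th
largest body in such a packing has diameter $O(1/i)$. Conversely, homothets of
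diameters $\varepsilon,\varepsilon/2,\varepsilon/3,\ldots$ can be inserted one
at a time, because the bodies already in place never block all points of
contact. We also give a short proof of their $\log n/\log\log n$ bound in terms
of the escape distance, with a better dependence on that distance.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a \emph{convex body} we mean a compact convex subset of $\RR^2$ that has
interior points. A \emph{homothet} of a convex body $C$ is a set $rC+v$ with
$r>0$ and $v\in\RR^2$. Homothets $C_1,\ldots,C_n$ form a \emph{packing} $S$ in
a convex body $D$, the \emph{container}, if they lie in $D$ and no two share an
interior point. Write $\per(S)$ for the sum of their perimeters. Dumitrescu and
T\'oth~\cite{DT} observed that $\per(S)$ can be of order $\sqrt n$, and
determined how much smaller it must be when the bodies stay near the boundary
$\partial D$. We reprove their three theorems, under the same numbers. The main
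one is the classification in Theorem~\ref{thm:boundary}.

All constants, including those in asymptotic notation, may depend on $C$ and
$D$ but on nothing else.\footnote{Logarithms are binary. Bounds involving
$\log n$ are meant for $n\geq 2$, and those involving $\log n/\log\log n$ for
$n\geq 3$, where these expressions are defined and positive.}

\paragraph{Bodies in contact with the boundary.}
Let $f_{C,D}(n)$ be the supremum of $\per(S)$ over all packings of $n$
homothets of $C$ in $D$ in which every body touches $\partial D$. The upper
bound needs no assumption on the two shapes.

\begin{proposition}\label{pro:upper}
In a packing of homothets of $C$ in $D$ that all touch $\partial D$, the $i$th
largest body has diameter $O(1/i)$. Hence $f_{C,D}(n)=O(\log n)$.
\end{proposition}

Our approach to the lower bound is to match this estimate term by term. The
idea is easiest to see for disks in a square.

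\begin{theorem}[\cite{DT}]\label{thm:disks}
If $C$ is a disk and $D$ is the unit square, then $f_{C,D}(n)=\Theta(\log n)$.
This order is attained by pairwise disjoint disks.
\end{theorem}

\paragraph{Parallel containers and the classification.}
A \emph{side} of a convex body is a segment of positive length that is the
intersection of the body with a supporting line. A convex polygon $D$ is
\emph{parallel to} $C$ if for each side of $D$ there is a side of $C$ with the
same outer normal. A convex body has \emph{bounded description complexity} if
its boundary is a finite union of arcs of algebraic curves.

\begin{theorem}[\cite{DT}]\label{thm:boundary}
Suppose that the convex bodies $C$ and $D$ have bounded description complexity,
and that $D$ is not a polygon parallel to $C$. Then
$f_{C,D}(n)=\Theta(\log n)$.
\end{theorem}

We prove somewhat more: for some $\varepsilon>0$, the container holds an
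infinite sequence of pairwise disjoint homothets of $C$, all touching
$\partial D$, in which the $i$th has diameter exactly $\varepsilon/i$. The
excluded pairs do behave differently.

\begin{proposition}[\cite{DT}]\label{pro:parallel}
If $D$ is a polygon parallel to $C$, then $f_{C,D}(n)=O(1)$.
\end{proposition}

\paragraph{Bodies away from the boundary.}
The \emph{escape distance} $\esc(C_i)$ of a body $C_i\subseteq D$ is its
distance from $\partial D$, and $\esc(S)$ is the sum of these distances over a
packing $S$.

\begin{theorem}[\cite{DT}]\label{thm:escape}
Let $D$ be a polygon parallel to a convex body $C$. There are constants
$\rho,\sigma>0$ such that, for each $n\geq 3$, all packings $S$ of $n$
homothets of $C$ in $D$ satisfy
\[
\per(S)\leq \rho\,\bigl(\per(D)+\esc(S)\bigr)\,\frac{\log n}{\log\log n},
\]
and some such packing satisfies the reverse inequality with $\sigma$ in place
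of $\rho$.
\end{theorem}

Our proof gives the stronger upper bound
$\per(S)=O\bigl(\log n/\log\log n+\esc(S)\sqrt{\log n}\,\bigr)$.

\paragraph{Related work.}
The only earlier proofs of Theorems~\ref{thm:boundary} and~\ref{thm:escape}
that we know of are in~\cite{DT}. There the packing for
Theorem~\ref{thm:boundary} is a hierarchy of layers. Each body reserves
intervals beneath itself for all later layers, and an induction tracks the
length available to each layer. For disks, a second construction is analyzed
with Ford circles and estimates for Euler's function. Here a single sum replaces
the hierarchy: no space is reserved, and each body may take any free position
from a fixed set. In Theorem~\ref{thm:escape}, we replace the depth function
of~\cite{DT} and the estimate of its level sets by adding up chords on a few
lines.

Several ingredients do come from~\cite{DT}: comparing areas near $\partial D$,
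the proof of Proposition~\ref{pro:parallel}, working on one straight or curved
arc of $\partial D$ and bounding the gap above it by a power function, and, in
Theorem~\ref{thm:escape}, the split into close and far bodies and the example
made of rows. Greedy insertion justified by a union bound is an old device,
familiar from Gilbert's bound for codes~\cite{Gi}. Alt et al.~\cite{Alt} insert
disks tangent to a line in order of decreasing size, in an approximation
algorithm for minimizing their span.

For $n$ convex bodies of arbitrary shapes packed in $D$, Pinchasi~\cite{Pi}
proved that the total perimeter is at most $\per(D)+2(n-1)\,\diam(D)$, as
conjectured by Glazyrin and Mori\'c~\cite{GM}. Akopyan and Glazyrin~\cite{AG}
later shortened the proof.

\paragraph{Motivation.}
These questions arose from the traveling salesman problem with neighborhoods.
A tour of a maximal disjoint subfamily of the neighborhoods can be extended to
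all of them by walking around each member of the subfamily, at an extra cost
equal to its total perimeter. See~\cite{DT} for the limits that the theorems
place on this method.

\section{Preliminaries: Two Upper Bounds}\label{sec:prelim}

From now on we scale $C$ so that $\diam(C)=1$. A homothet $rC+v$ then has
diameter $r$, perimeter $r\,\per(C)$ and area $r^2\,\area(C)$.

\begin{proof}[\bf Proof of Proposition~\ref{pro:upper}]
Let $r$ be the $i$th largest diameter. Shrink each of the $i$ largest bodies to
diameter $r$, toward a point where it touches $\partial D$. By convexity, the
shrunken bodies still form a packing. Mark
$\lceil \per(D)/r\rceil\leq 2\,\per(D)/r$ equally spaced points along
$\partial D$. The disks of radius $2r$ around these points cover the shrunken
bodies, so
\[
i\,r^2\,\area(C)\leq \frac{2\,\per(D)}{r}\cdot 4\pi r^2,
\qquad\text{that is,}\qquad
r\leq \frac{8\pi\,\per(D)}{\area(C)}\cdot\frac1i .
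\]
Summing over $i\leq n$ gives $f_{C,D}(n)=O(\log n)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pro:parallel}]
A homothet of diameter $r$ that lies in $D$ and touches a side of $D$ meets it
in a whole side of its own, of length $\Omega(r)$. In a packing these segments
do not overlap, so their lengths add up to at most $\per(D)$.
\end{proof}

\section{Disks in a Square: Proof of Theorem~\ref{thm:disks}}\label{sec:disks}

By Proposition~\ref{pro:upper}, only the lower bound is needed. For
$i=1,2,\ldots$ we place in $[0,1]^2$ a disk of diameter $1/(8i)$ that touches
the $x$-axis at some $t_i\in[\frac14,\frac34]$. By the Pythagorean theorem,
disks of diameters $r$ and $s$ resting on the axis at $t$ and $t'$ meet if and
only if $|t-t'|\leq\sqrt{rs}$. So each earlier disk forbids one interval of
values of $t_i$, and these intervals have total length
\[
\sum_{j<i}\frac{2}{8\sqrt{ij}}<\frac{1}{4\sqrt i}\cdot 2\sqrt i=\frac12 .
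\]
They cannot cover $[\frac14,\frac34]$, so there is always room for the next
disk. The first $n$ disks have total perimeter
$\frac{\pi}{8}\sum_{i\leq n}1/i=\Omega(\log n)$. \qed

\section{General Homothets: Proof of Theorem~\ref{thm:boundary}}
\label{sec:boundary}

Again only the lower bound is needed. We repeat the argument for disks, with
$\sqrt{rs}=r(s/r)^{1/2}$ replaced by $O(r(s/r)^{1/m})$ for some constant $m$.

\paragraph{The candidate positions.}
We choose coordinates, and an open interval $I$ over which the lower boundary
of $D$ is the graph of a $C^2$ function $g$, in one of two ways.
\begin{itemize}
\item \emph{Flat case: $D$ is a polygon.} Some side of $D$ has no counterpart
in $C$. Put it on the $x$-axis with $D$ above it, and let $I$ be its relative
interior. Then $g=0$ on $I$, and $C$ has a unique lowest point.
\item \emph{Curved case: $D$ is not a polygon.} An algebraic curve has finitely
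many singular points, so $\partial D$ consists of finitely many points and
smooth open arcs. Some arc is not straight, and thus has a point of nonzero
curvature. Make this point the lowest point of $D$, and take $I$ around its
abscissa so short that $g''>0$ on $I$.
\end{itemize}

Fix a compact interval $J\subset I$ of positive length. For each slope
$\alpha\in\RR$, choose a point $q_\alpha=(x_\alpha,y_\alpha)$ of $C$ that
minimizes $y-\alpha x$. For $t\in J$ and $r>0$, put
\[
p_t=(t,g(t)),\qquad Q(t,r)=p_t+r\,(C-q_{g'(t)}).
\]
Thus $Q(t,r)$ is a homothet of diameter $r$ that rests at $p_t\in\partial D$ on
the tangent line of $D$.

The first lemma says that $C$ rises from this line at least as fast as some
power. Its two cases are instances of classical facts, the \L ojasiewicz
inequality~\cite{Lo} and the almost everywhere second-order differentiability
of convex functions~\cite{Al}. We prove both directly, quoting only Lebesgue's
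theorem that a monotone function on $\RR$ has a finite derivative almost
everywhere~\cite[Chapter~I]{RN}. We write $|T|$ for the outer Lebesgue measure
of $T\subset\RR$.

\begin{lemma}\label{lem:growth}
There are a set $T\subseteq J$ with $|T|>0$, a constant $c>0$ and an integer
$m\geq1$, with $m=2$ in the curved case, such that
\[
y-g'(t)\,x\geq c\,|x|^m
\qquad\text{for all } t\in T \text{ and } (x,y)\in C-q_{g'(t)}.
\]
\end{lemma}

\begin{proof}
\emph{Flat case.} Take $T=J$, and translate $C$ so that its lowest point $q_0$
is the origin. Some nonzero polynomial $F$ vanishes on
$\partial C\setminus\{q_0\}$. Since $y>0$ on this set, we may cancel all
factors $y$ from $F$. Then $F(x,0)$ is a nonzero polynomial, so there are
$m\geq 1$ and $\delta>0$ with $|F(x,0)|\geq|x|^m$ for $|x|\leq\delta$. For
$(x,y)\in\partial C$ with $0<|x|\leq\delta$, the mean value theorem gives
\[
|x|^m\leq |F(x,0)-F(x,y)|=O(y).
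\]
On the part of $\partial C$ where $|x|\geq\delta$, the ratio $y/|x|^m$ is
bounded away from $0$ by compactness. Hence $y\geq c|x|^m$ on $\partial C$ for
some $c>0$. The same holds on $C$, as each point of $C$ lies on or vertically
above a point of $\partial C$.

\emph{Curved case.} Adding the inequalities
$y_\alpha-\alpha x_\alpha\leq y_\beta-\alpha x_\beta$ and
$y_\beta-\beta x_\beta\leq y_\alpha-\beta x_\alpha$ shows that the bounded
function $\alpha\mapsto x_\alpha$ is nondecreasing. At each $\alpha$ where it
is differentiable, there is therefore a positive integer $L$ with
\begin{equation}\label{eq:lip}
|x_\beta-x_\alpha|\leq L\,|\beta-\alpha|\qquad\text{for all }\beta\in\RR.
\end{equation}
By Lebesgue's theorem, and since $g''>0$, this applies to $\alpha=g'(t)$ for
almost every $t\in J$. There are only countably many values of $L$, so one of
them serves for all $t$ in a set $T$ with $|T|>0$.

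Let $t\in T$ and $\alpha=g'(t)$, and translate $C$ so that $q_\alpha$ is the
origin. For $(x,y)\in C$ and any $\beta$, the choice of $q_\beta$, the choice
of $q_\alpha$, and~\eqref{eq:lip} give in turn
\[
y-\beta x\;\geq\; y_\beta-\beta x_\beta\;\geq\;(\alpha-\beta)\,x_\beta
\;\geq\;-L(\beta-\alpha)^2 .
\]
For $\beta=\alpha+x/(2L)$, this reads $y-\alpha x\geq x^2/(4L)$.
\end{proof}

\begin{lemma}\label{lem:block}
There are constants $r_0,A>0$ such that the following holds for all $t,t'\in T$
and $0<s\leq r\leq r_0$. The body $Q(t,r)$ lies in $D$, and if it meets
$Q(t',s)$, then
\[
|t-t'|\leq A\,r\,(s/r)^{1/m}.
\]
\end{lemma}

\begin{proof}
Let $h(x,y)=y-g(x)$ be the height above the graph of $g$. By compactness, we
can choose $r_0$ so that the closed $r_0$-neighborhood of $J$ lies in $I$, and
so that $D$ contains every point $z$ with $h(z)\geq0$ within distance $r_0$ of
some $p_t$, $t\in J$. Let $M$ bound $|g'|$ and $|g''|$ on that neighborhood,
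and decrease $r_0$ so that $Mr_0\leq c$.

Write a point of $Q(t,r)$ as $z=p_t+r(x,y)$, where $|x|,|y|\leq 1$. By Taylor's
formula, for some $\theta$ between $t$ and $t+rx$,
\[
h(z)=ry+g(t)-g(t+rx)=r\bigl(y-g'(t)x\bigr)-\tfrac12\,g''(\theta)\,r^2x^2 .
\]
The subtracted term is zero in the flat case, and at most $\frac c2\,rx^2$ in
the curved case, where $m=2$. Using Lemma~\ref{lem:growth} for the lower bound
and $|g'|\leq M$ for the upper bound, we get
\begin{equation}\label{eq:height}
\tfrac c2\,r\,|x|^m\leq h(z)\leq (1+M)\,r .
\end{equation}
In particular $h(z)\geq0$, so $Q(t,r)\subseteq D$.

If $z$ also lies in $Q(t',s)$, then~\eqref{eq:height} for that body gives
$h(z)\leq(1+M)s$, and hence $|x|^m=O(s/r)$. The abscissa $t+rx$ of $z$ is
within $s$ of $t'$. Since $s\leq r(s/r)^{1/m}$, we conclude that
$|t-t'|\leq r|x|+s=O(r(s/r)^{1/m})$.
\end{proof}

\paragraph{Inserting the bodies.}
Fix $0<\varepsilon\leq r_0$ with $2Am\varepsilon<|T|$. We choose
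$t_1,t_2,\ldots\in T$ in this order so that the bodies
$C_i=Q(t_i,\varepsilon/i)$ are pairwise disjoint. By Lemma~\ref{lem:block}, the
values of $t_i$ for which $C_i$ would meet an earlier body are covered by
intervals of total length
\[
\sum_{j<i}2A\,\frac{\varepsilon}{j}\Bigl(\frac ji\Bigr)^{1/m}
\leq \frac{2A\varepsilon}{i^{1/m}}\int_0^i u^{1/m-1}\,du
=2Am\varepsilon<|T| .
\]
So a free $t_i\in T$ always exists. Each $C_i$ lies in $D$ and touches
$\partial D$ at $p_{t_i}$, and $C_1,\ldots,C_n$ have total perimeter
$\varepsilon\,\per(C)\sum_{i\leq n}1/i=\Omega(\log n)$. \qed

\medskip
The curved case used no algebraic property of $C$. Thus
$f_{C,D}(n)=\Theta(\log n)$ for \emph{every} convex body $C$ as soon as
$\partial D$ contains a $C^2$ arc that is not straight.

\section{The Escape Distance: Proof of Theorem~\ref{thm:escape}}
\label{sec:escape}

\paragraph{Upper bound.}
Let $\Delta=\diam(D)$ and $\lambda=\sqrt{\log n}>1$. Let $C_i\in S$ have
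diameter $r_i$ and escape distance $e_i$. As $D$ is a convex polygon, $e_i$ is
the distance from $C_i$ to the line through some side of $D$; assign $C_i$ to
one such side. It suffices to bound the sum of the $r_i$ over the bodies
assigned to a single side. Put this side on the $x$-axis, with $D$ above it.

Since $D$ is parallel to $C$, the body $C$ contains a triangle whose base is a
horizontal bottom side of $C$. Let $\kappa\leq\frac12$ be half the minimum of
its base length and its height. Then every horizontal line at a height in
$(e_i,e_i+\kappa r_i)$ meets the interior of $C_i$ in a segment of length at
least $\kappa r_i$.

Put $w_i=e_i+\Delta/n$. Call $C_i$ \emph{far} if $\kappa r_i<\lambda w_i$, and
\emph{close} otherwise. Summing over the far bodies gives
\[
\sum_{\rm far}\kappa r_i\leq\lambda\,\bigl(\esc(S)+\Delta\bigr).
\]
For a close body, the interval $[w_i,\lambda w_i)$ lies in both
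$(e_i,e_i+\kappa r_i)$ and $[\Delta/n,\Delta)$. It contains a number
$\Delta\lambda^{-k}$ with $k$ an integer, and necessarily
$1\leq k\leq\log n/\log\lambda$. So the interior of each close body occupies
length at least $\kappa r_i$ on one of the lines $y=\Delta\lambda^{-k}$ with
$k$ in this range. The interiors are disjoint, and each line meets $D$ in
length at most $\Delta$. Therefore
\[
\sum_{\rm close}\kappa r_i\leq \Delta\,\frac{\log n}{\log\lambda}
=2\Delta\,\frac{\log n}{\log\log n}.
\]
Note that $\lambda\leq\lambda^2/\log\lambda=2\log n/\log\log n$. Adding the two
estimates over all sides of $D$, we obtain
\[
\per(S)=O\Bigl(\frac{\log n}{\log\log n}+\esc(S)\sqrt{\log n}\Bigr)
=O\Bigl(\bigl(\per(D)+\esc(S)\bigr)\frac{\log n}{\log\log n}\Bigr).
\]

\paragraph{Lower bound.}
We use the rows of squares from~\cite{DT}, adjusted to give exactly $n$ bodies.
Choose $b>0$ so that $D$ contains a rectangle of width $b$ and height $2b$
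whose base lies in a side of $D$. Let $k$ be the largest integer with
$k^k\leq n$. From $n<(k+1)^{k+1}$ we get $k=\Omega(\log n/\log\log n)$. Put
$n_j=k^{j-1}$ for $1\leq j<k$, and $n_k=n-\sum_{j<k}n_j\geq k^{k-1}$.

Let row $j$ consist of $n_j$ adjacent squares of side $b/n_j$. Stack the rows
on the base of the rectangle, with row $k$ at the bottom and row $1$ on top.
They fit, since $\sum_j b/n_j\leq 2b$. In each square place a homothet of $C$
that touches the bottom of the square and has diameter equal to its side
length. This is a packing $S$ of $n$ bodies with $\per(S)=kb\,\per(C)$.

The bodies in row $k$ touch $\partial D$. For $j<k$, the bottom of row $j$ is
at height $\sum_{l>j}b/n_l\leq 2b\,k^{-j}$ above the base, so this row
contributes at most $2b/k$ to $\esc(S)$. Hence $\esc(S)\leq 2b$, and
\[
\frac{\per(S)}{\per(D)+\esc(S)}\geq\frac{b\,\per(C)}{\per(D)+2b}\cdot k
=\Omega\Bigl(\frac{\log n}{\log\log n}\Bigr).
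\]
This proves Theorem~\ref{thm:escape}. \qed

\end{document}
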